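\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[A short proof of an eigenvalue estimate]{A short proof of an improved
eigenvalue estimate for minimal hypersurfaces in the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the first non-zero Laplace eigenvalue of a closed embedded minimal
hypersurface in $\mathbb{S}^{n+1}$ is at least
$\frac n2+\frac{n^2}{25(\Lambda^2+n)}$, where $\Lambda$ is the maximal length of
the second fundamental form. This contains the improvement of Choi \& Wang's
bound due to Duncan, Sire \& Spruck. The Hessian term in Reilly's formula is
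estimated by two integrations by parts, neither of which has a boundary term.
\end{abstract}

\maketitle

\section{Introduction}

The spectrum of a minimal hypersurface in the round sphere is strongly
constrained when the hypersurface is embedded. Let
$\Sigma^n\subset\mathbb{S}^{n+1}$ be closed, embedded and minimal, and let
$\lambda_1(\Sigma)$ be the first non-zero eigenvalue of $-\Delta^\Sigma$. Yau
\cite{Yau} conjectured that $\lambda_1(\Sigma)=n$, and Choi \& Wang \cite{CW}
proved that $\lambda_1(\Sigma)\geq\frac n2$. Writing $A$ for the second
fundamental form and $\Lambda=\max_\Sigma\|A\|$, Duncan, Sire \& Spruck
\cite[Theorem 1.1]{DSS} sharpened this to
\begin{equation}\label{dss}
\lambda_1(\Sigma)\geq\frac n2+\frac{a_n}{\Lambda^6+b_n},
\qquad\text{where}\quad a_n\geq\frac{(n-1)n^2}{32000},\quad
b_n\leq\frac{5n^2}{216}.
\end{equation}
The purpose of this note is to give a short proof of \eqref{dss}, in the
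following stronger form:

\begin{thm}\label{main}
Every closed embedded minimal hypersurface $\Sigma^n\subset\mathbb{S}^{n+1}$
satisfies
\begin{equation}\label{bound}
\lambda_1(\Sigma)\geq\frac n2+\frac{n^2}{25(\Lambda^2+n)}.
\end{equation}
In particular, \eqref{dss} holds with $a_n=\frac{n^3}{2500}$ and
$b_n=\frac{n^2}{50}$.
\end{thm}

\begin{rmk}
These values also meet the finer bounds of \cite[Remark 1.2]{DSS}, for which
$a_n\geq\frac{n^3}{28800}$ and $b_n\leq\frac{7n^2}{320}$ suffice.
\end{rmk}

Several estimates of this type are known. Zhao \cite{Z1} treated the case
$n=2$. Jim\'enez, Tapia Chinchay \& Zhou \cite{JTZ} obtained the gap
$\frac{n(n+1)}{32(12\Lambda+n+11)^2+8}$ above $\frac n2$ by bounding the
Rayleigh quotient of a harmonic extension, and Yu \cite{Yu} obtained the gap
$\frac{n^2}{27}(\sqrt{\Lambda^2+2n}+\Lambda)^{-2}$. Both gaps are smaller than
the one in \eqref{bound}. By a considerably longer argument involving third
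derivatives, Zhao \cite{Z2} found a gap which decays only like $\Lambda^{-1}$,
and is therefore better than ours for large $\Lambda$.

The closest arguments to ours are those of \cite{DSS} and \cite{Yu}. Like them,
we bound the Hessian energy of a harmonic function $u$ from below by testing
Bochner's formula against a cutoff; the linear cutoff in \eqref{first} below is
the one implicit in \cite{Yu}. This controls $|\nabla u|^2$ only away from
$\Sigma$, and the main task is to recover the energy near $\Sigma$. In
\cite{DSS} this is done by comparing integrals over $\Sigma$ and over its
parallel hypersurfaces. In \cite{Yu}, the shortest earlier proof that we know,
it is done by deriving a second order differential inequality for the energy
beyond distance $t$ from $\Sigma$, integrating it twice to bound the boundary
energy, and optimising over two lengths. Both proofs use Simons' gap theorem,
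and \cite{Yu} relies on \cite{DSS} for the geometry of the parallel
hypersurfaces.

Our simplification is to replace this step by one pointwise inequality,
\[
\Div Y\geq 1-3s,
\]
where $s$ is the cutoff and $Y$ is an explicit vector field vanishing on both
sides of a collar of $\Sigma$. We then need no boundary energy estimate, no
differential inequality in $t$, no free parameters and no gap theorem. We do
still need a collar of definite width, and we prove that it exists.

The note has two further sections. Section \ref{s2} provides the collar.
Section \ref{s3} recalls the inequality of Choi \& Wang and proves Theorem
\ref{main}.

\section{The distance function near $\Sigma$}\label{s2}

Throughout, $\Sigma$ is as in Theorem \ref{main} and
\[
K=\sqrt{\Lambda^2+n}.
\]
Since $\Sigma$ is connected \cite{Fr}, its complement has two components, each
with boundary $\Sigma$. Let $M$ be the closure of either one, $N$ the unit
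normal on $\Sigma$ pointing into $M$, and $d$ the distance to $\Sigma$ in $M$.
We take $A=-\nabla N$, with eigenvalues $\kappa_i$ and orthonormal eigenvectors
$e_i$. Viewing $\mathbb{S}^{n+1}$ in $\mathbb{R}^{n+2}$, set
\[
\Phi(p,t)=p\cos t+N(p)\sin t,\qquad (p,t)\in\Sigma\times\mathbb{R}.
\]
Then $D\Phi(e_i)=(\cos t-\kappa_i\sin t)e_i$, and $\partial_t\Phi$ is a unit
vector orthogonal to the $e_i$. For $0<t\leq 1/K$ we have
$\cot t\geq\frac{\cos t}{t}\geq\frac1t-\frac t2$ and
$K-\Lambda=\frac{n}{K+\Lambda}>\frac t2$, so that
\begin{equation}\label{cot}
\cot t-\kappa_i>\frac1t-K\geq0.
\end{equation}
Hence $\Phi$ is a diffeomorphism near each point of $\Sigma\times[0,1/K]$. We
call the $t$-component $\rho$ of such a local inverse a \emph{local distance
function}. Its gradient is the unit vector $\partial_t\Phi$. As
$\sum\kappa_i=0$, for $0<t\leq1/K$ its Laplacian at $\Phi(p,t)$ satisfies
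\begin{equation}\label{lap}
-\Delta\rho=-\partial_t\log\prod_{i=1}^n(\cos t-\kappa_i\sin t)
=\sum_{i=1}^n\Big(\kappa_i+\frac{1+\kappa_i^2}{\cot t-\kappa_i}\Big)
=\sum_{i=1}^n\frac{1+\kappa_i^2}{\cot t-\kappa_i}>0.
\end{equation}

The smoothness assertion below is known: see Howard's rolling theorem \cite{Ho}
and \cite[Proposition 2.1]{DSS}. Our proof is a version of the classical first
contact argument, which is also used in \cite{DSS}.

\begin{prop}\label{collar}
The function $d$ is smooth on a neighbourhood of $\{d\leq1/K\}$ in $M$, and
\begin{equation}\label{H}
-\Delta d\leq\frac{K^2d}{1-Kd}\qquad\text{where }0<d<1/K.
\end{equation}
\end{prop}

\begin{proof}
We claim that $\Phi(\cdot,t)$ is injective for each $t\in[0,1/K]$. The triples
$(p,q,t)\in\Sigma\times\Sigma\times[0,1/K]$ with $p\neq q$ and
$\Phi(p,t)=\Phi(q,t)$ form a compact set, because $\Phi$ is locally injective.
If the claim fails, choose such a triple $(p,q,r)$ with $r$ least. Then $r>0$,
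as $\Sigma$ is embedded. Let $\rho_1,\rho_2$ be the local distance functions
near $z=\Phi(p,r)=\Phi(q,r)$ given by $(p,r)$ and $(q,r)$. Their gradients at
$z$ differ, since $z\cos r-\nabla\rho_j(z)\sin r$ equals $p$ for $j=1$ and $q$
for $j=2$. So near $z$ the set $\Gamma=\{\rho_1=\rho_2\}$ is a hypersurface with
normal $\nabla\rho_1-\nabla\rho_2$.

By the choice of $r$, the restriction of $\sigma=\rho_1+\rho_2$ to $\Gamma$ has
a local minimum at $z$. Moreover $\nabla\sigma$ is tangent to $\Gamma$, because
$|\nabla\rho_1|=|\nabla\rho_2|$. Therefore $\nabla\sigma(z)=0$ and
$\nabla^2\sigma\geq0$ on $T_z\Gamma$. The unit normal to $\Gamma$ at $z$ is now
$\nabla\rho_1=-\nabla\rho_2$, which lies in the kernel of both Hessians
$\nabla^2\rho_j$ since $|\nabla\rho_j|\equiv1$. Thus $\Delta\sigma(z)\geq0$.
This contradicts \eqref{lap} and proves the claim.

If $p\in\Sigma$ is a nearest point to $x\in M$, then $x=\Phi(p,d(x))$. When
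$d(x)\leq1/K$ the claim shows that $p$ is unique, so by compactness points close
to $x$ have their nearest points close to $p$. Hence $d$ agrees with a local
distance function near $x$, and is smooth there. Finally, \eqref{H} follows from
\eqref{cot}, \eqref{lap} and $\sum(1+\kappa_i^2)\leq K^2$.
\end{proof}

\section{The eigenvalue estimate}\label{s3}

We recall the argument of \cite{CW} in Section \ref{s31}. In Section \ref{s32}
we deduce Theorem \ref{main} from an inequality for subsolutions, which is
proved in Section \ref{s33}. All integrals are taken with respect to the
Riemannian measures.

\subsection{The inequality of Choi \& Wang}\label{s31}

We use Reilly's formula \cite{Re} in the following form, which takes into
account that $\operatorname{Ric}=ng$ on the sphere and that $\Sigma$ is minimal.

\begin{lem}[Reilly]
Let $\nu=-N$ be the outward unit normal of $M$. For $u\in C^\infty(M)$,
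\[
\int_M\big((\Delta u)^2-|\nabla^2u|^2-n|\nabla u|^2\big)
=\int_\Sigma\big(2u_\nu\Delta^\Sigma u+A(\nabla^\Sigma u,\nabla^\Sigma u)\big).
\]
\end{lem}

Let $\Psi$ be an eigenfunction for $\lambda_1=\lambda_1(\Sigma)$. Passing to the
other side of $\Sigma$ reverses the sign of $A$, so we can choose $M$ with
$\int_\Sigma A(\nabla^\Sigma\Psi,\nabla^\Sigma\Psi)\geq0$. Let
$u\in C^\infty(M)$ be the harmonic extension of $\Psi$, which is non-constant.
Since
$\int_\Sigma u_\nu\Delta^\Sigma u=-\lambda_1\int_\Sigma uu_\nu
=-\lambda_1\int_M|\nabla u|^2$, Reilly's formula gives
\begin{equation}\label{cw}
\int_M|\nabla^2u|^2\leq(2\lambda_1-n)\int_M|\nabla u|^2.
\end{equation}

\subsection{Proof of Theorem \ref{main}}\label{s32}

The lower bound for the left side of \eqref{cw} comes from the next
proposition, in which no boundary condition is imposed.

\begin{prop}\label{sub}
If $\phi\in C^\infty(M)$ is nonnegative and $\Delta\phi\geq2n\phi$, then
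\[
\int_M\phi\leq\frac{7K}{4n}\int_M|\nabla\phi|.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\phi=|\nabla u|^2$. Bochner's formula gives
$\Delta\phi=2|\nabla^2u|^2+2n\phi\geq2n\phi$, and
$|\nabla\phi|\leq2|\nabla u||\nabla^2u|$. By Proposition \ref{sub}, the
Cauchy--Schwarz inequality and \eqref{cw},
\[
\int_M|\nabla u|^2\leq\frac{7K}{2n}\int_M|\nabla u||\nabla^2u|
\leq\frac{7K}{2n}\sqrt{2\lambda_1-n}\int_M|\nabla u|^2.
\]
Hence $\lambda_1-\frac n2\geq\frac{2n^2}{49K^2}\geq\frac{n^2}{25K^2}$, which is
\eqref{bound}.

For the last assertion, note that $n\Lambda^2\leq n^2+\Lambda^6$: the left side
is at most $n^2$ if $\Lambda^2\leq n$, and at most $\Lambda^6$ otherwise.
Therefore
\[
\frac{n^2}{25(\Lambda^2+n)}\geq\frac{n^3}{25(\Lambda^6+2n^2)}
\geq\frac{n^3/2500}{\Lambda^6+n^2/50}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{sub}}\label{s33}

Define
\[
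s=\min\{Kd,1\},\qquad Y=\frac{s(1-s)}{K}\,\nabla d,
\]
with $Y=0$ where $s=1$. By Proposition \ref{collar}, $s$ and $Y$ are Lipschitz
on $M$. Both vanish on $\Sigma$, and $|\nabla s|\leq K$, $|Y|\leq\frac1{4K}$.
Testing $\Delta\phi\geq2n\phi$ against $s$ gives
\begin{equation}\label{first}
2n\int_Ms\phi\leq\int_Ms\Delta\phi
=-\int_M\langle\nabla s,\nabla\phi\rangle\leq K\int_M|\nabla\phi|.
\end{equation}

Where $0<s<1$, the bound \eqref{H} reads $(1-s)\Delta d\geq-Ks$. (A weight is
used in a similar way to absorb the growth of $-\Delta d$ in the trace
inequality of \cite{Z2}.) Thus
\[
\Div Y=1-2s+\frac{s(1-s)}{K}\Delta d\geq1-2s-s^2\geq1-3s.
\]
Almost everywhere else we have $s=1$ and $\Div Y=0$, so $\Div Y\geq1-3s$ holds
almost everywhere in $M$. Testing this against $\phi$ gives
\begin{equation}\label{second}
\int_M(1-3s)\phi\leq\int_M\phi\Div Y
=-\int_M\langle Y,\nabla\phi\rangle\leq\frac1{4K}\int_M|\nabla\phi|.
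\end{equation}
Adding $\frac3{2n}$ times \eqref{first} to \eqref{second} and using
$K^2\geq n$, we conclude that
\[
\int_M\phi\leq\Big(\frac{3K}{2n}+\frac1{4K}\Big)\int_M|\nabla\phi|
\leq\frac{7K}{4n}\int_M|\nabla\phi|.
\]
This proves Proposition \ref{sub}, and with it Theorem \ref{main}.\qed

\end{document}
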